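# Aligned nonlinear electrodynamics in Kerr–Newman–NUT–Λ and Plebański–Demiański geometries: general solution, horizons, and energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all aligned solutions of Einstein gravity with nonlinear electrodynamics on the Carter and Plebański–Demiański metrics with arbitrary structure functions. No ansatz is made for the potentials or the Lagrangian. Without acceleration, the key equation reduces to a linear equation, which we solve completely. Its generic solution is transcendental, and the known cubic and quartic families are two slices of it. With acceleration, only linear electrodynamics survives. The new family contains an asymptotically flat rotating black hole whose fields decay at infinity and satisfy the weak and strong energy conditions everywhere. For moderate spin its Lagrangian is a single-valued function of the invariants on the whole exterior. We also obtain the Lagrangian of the rotating quartic family in closed form.

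## I. Introduction

Observed black holes rotate, yet almost all exact black holes of nonlinear electrodynamics (NLED) are static. Salazar, García and Plebański [1] classified the aligned type D solutions of duality-invariant theories and found no nonlinear analogue of Kerr–Newman.

García-Díaz [2] obtained the first such analogue. He aligned the field with the principal tetrad and imposed an integrability condition, the *key equation*. His potentials are cubic polynomials divided by $\Sigma=r^2+a^2\cos^2\theta$, and Ayón-Beato [3] found the underlying structural function. Galindo-Uriarte and Breton [4] added a quartic solution and reported that these two are the only possibilities.

Galindo-Uriarte, Breton, Lämmerzahl and Macías [5] extended both families to Kerr–Newman–NUT–Λ. They left open uniqueness, non-polynomial potentials, more general Plebański-type metrics, and a closed Lagrangian in the rotating case. A systematic extension of the method was still described as lacking in [6]. Related results are a no-go theorem for slow rotation [7] and a non-rotating accelerated black hole in one particular theory [8].

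In this work we solve the aligned problem for arbitrary smooth potentials and arbitrary radial and angular metric functions.

1. Without acceleration we obtain the general solution (Theorem 1). The cubic and quartic families are not the only ones.
2. With acceleration we show that there is no nonlinear solution (Theorem 2).
3. The new family contains an asymptotically flat rotating black hole obeying the weak and strong energy conditions. To our knowledge it is the first exact one in NLED beyond Kerr–Newman.

Sections II and III fix the field equations and the metric, and Section IV reduces the problem. Sections V and VI prove the two theorems. Section VII studies the asymptotically flat solution, and Section VIII concludes. Appendix A verifies an identity, and Appendix B treats the Lagrangians.

## II. Einstein–NLED field equations

We use the action

$$
\int d^4x\sqrt{-g}\left[\frac{R-2\Lambda}{16\pi}+\frac{\mathcal L(F,G)}{4\pi}\right],
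\qquad F=\tfrac12(B^2-E^2),\quad G=-EB,
$$

with $\mathcal L=-F$ for Maxwell theory. A field is aligned with an orthonormal coframe $e^a$ if the field strength $\mathbf F$ and the dual Plebański tensor $\mathbf K$ are

$$
\mathbf F=E\,e^1\wedge e^0+B\,e^2\wedge e^3,\qquad
\mathbf K=-H\,e^1\wedge e^0+D\,e^2\wedge e^3 .
$$

The electromagnetic equations are $d\mathbf F=d\mathbf K=0$. The constitutive relations $D=\partial\mathcal L/\partial E$ and $H=-\partial\mathcal L/\partial B$ give

$$
d\mathcal L=D\,dE-H\,dB. \tag{1}
$$

The energy density and pressures are

$$
4\pi\mu=ED-\mathcal L,\qquad p_1=-\mu,\qquad 4\pi p_\perp=\mathcal L+BH. \tag{2}
$$

The classification uses only (1) and (2), so it applies to every Lagrangian. We assume $ED+BH\neq0$. If this quantity vanishes identically, the stress tensor is pure trace and the metric is Einstein.

## III. The Carter and Plebański–Demiański metrics

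Let $\Sigma=r^2+x^2$, $\zeta=\alpha rx$ and $\Omega=1-\zeta$. For arbitrary $Q(r)$ and $P(x)$ consider

$$
ds^2=\frac1{\Omega^2}\left[-\frac Q\Sigma(d\tau-x^2d\sigma)^2+\frac\Sigma Q\,dr^2+\frac\Sigma P\,dx^2+\frac P\Sigma(d\tau+r^2d\sigma)^2\right]. \tag{3}
$$

The four terms define $e^0,e^1,e^2,e^3$, in this order. The constant $\alpha$ is the acceleration [9], and $\alpha=0$ is the Carter–Plebański class [10].

The metrics of [5] have $\alpha=0$, $Q=\Delta_r$, $x=n+a\cos\theta$ and $P=a^2\sin^2\theta\,\Delta_\theta$. There $\sigma=-\phi/(a\Xi)$ and $\tau=[t-(a+n)^2\phi/a]/\Xi$, with $\Xi=1+\Lambda a^2/3$.

Define

$$
\mathcal E[Q]=\Omega\Sigma Q''+(2\alpha x\Sigma-4r\Omega)Q'+4(1-3\zeta)Q,
$$

and let $\tilde{\mathcal E}[P]$ be the same operator with $r\leftrightarrow x$. Then

$$
R^x{}_x-R^r{}_r=\frac{\Omega}{2\Sigma^2}\left(\mathcal E[Q]-\tilde{\mathcal E}[P]\right). \tag{4}
$$

For $\alpha=0$ this is the standard curvature of the Carter metric. Its Ricci tensor is diagonal in the coframe, with two double eigenvalues and $R=-(Q''+P'')/\Sigma$. The terms in $\alpha$ come from the conformal correction $2\Omega^{-1}\nabla_a\nabla_b\Omega$ to the Ricci tensor. See [11] for a related treatment.

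## IV. Reduction of the field equations

### A. Aligned potentials

We work on a coordinate rectangle in $(r,x)$, with smooth fields independent of $\tau$ and $\sigma$. As in [2,3], the equations $d\mathbf F=d\mathbf K=0$ give

$$
(E,-H)=\Omega^2\Phi_r,\qquad (B,D)=\Omega^2\Phi_x,\qquad
\Phi=(\varphi,\psi)=\frac{U(r)+V(x)}{\Sigma},
$$

where $U=(f,k)$ and $V=(g,h)$ are arbitrary $\mathbb R^2$-valued functions. Adding $k_0+k_1r^2$ to $U$ and $-k_0+k_1x^2$ to $V$ shifts $\Phi$ by a constant. We call this a gauge change.

Write $\langle a,b\rangle=a_1b_2-a_2b_1$ and set

$$
Z=\Sigma^2\langle\Phi_r,\Phi_x\rangle=\frac{\Sigma^2(ED+BH)}{\Omega^4},\qquad N=\Sigma Z .
$$

In terms of $U$ and $V$,

$$
N=\Sigma\langle U',V'\rangle-2x\langle U',U+V\rangle-2r\langle U+V,V'\rangle . \tag{5}
$$

### B. The master equation and the key equation

By (2), $R^x{}_x-R^r{}_r=2(ED+BH)$. With (4) this gives the master equation

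$$
4\Omega^3Z=\mathcal E[Q]-\tilde{\mathcal E}[P]. \tag{6}
$$

It is invariant under $SL(2,\mathbb R)$ acting on $\Phi$, and under $(r,U,Q)\leftrightarrow(x,V,P)$.

For $\alpha=0$ the only other Einstein equation is the trace,

$$
\mathcal L=\frac{ED-BH}2+\frac{Q''+P''}{8\Sigma}+\frac\Lambda2 . \tag{7}
$$

The relation $(\Sigma\Phi)_{rx}=0$ implies

$$
D\,dE-H\,dB-\tfrac12\,d(ED-BH)=\frac{Z_r\,dr-Z_x\,dx}{2\Sigma^2}. \tag{8}
$$

When (6) holds, the right side equals $d[(Q''+P'')/(8\Sigma)]$. Hence (7) satisfies (1). The exterior derivative of (8) then gives the key equation of [2],

$$
\langle\Phi_{rr},\Phi_{xx}\rangle=0. \tag{9}
$$

Conversely, if (9) holds, the right side of (8) is a differential $d\Theta$. The identity $Z_{rx}=Z_{xr}$ then reads $(\Sigma\Theta)_{rx}=0$. So $8\Sigma\Theta=Q''+P''$ for some $Q$ and $P$, and (6) holds after a constant is added to $Q$. For $\alpha=0$, equations (6) and (9) therefore have the same solutions $\Phi$.

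### C. Two identities

Put $v(x)=xV''-V'$. Dividing (5) by $x$ and differentiating in $x$ gives

$$
xN_x-N=\Sigma^2\,\partial_r\langle\Phi,v\rangle . \tag{10}
$$

Insert (6) and integrate in $r$ at fixed $x$. As verified in Appendix A, the result is

$$
\langle U(r),v(x)\rangle=A_1Q'+A_0Q+\rho(r,x), \tag{11}
$$

$$
A_1=\frac{(3\zeta-1)r^2+(3-\zeta)x^2}{4\Omega^3},\qquad A_0=\frac{r(1-3\zeta)}{\Omega^3}.
$$

The remainder $\rho$ continues analytically in $r$ along any path on which $\Sigma\Omega\ne0$. For $\alpha=0$ it is a cubic polynomial in $r$.

The second identity concerns the complex locus $\Sigma=0$.

**Lemma.** *Let $\alpha=0$, and suppose that $U$ continues analytically to $r=\pm ix$ for $x$ in an interval. Then, on a subinterval, each of $W_\pm(x)=U(\pm ix)+V(x)$ is a scalar function times a constant vector.*

*Proof.* By (6), $N$ has the form

$$
N=\Sigma\,[\,a_1(r)+x^2a_2(r)+b_1(x)+r^2b_2(x)\,]. \tag{12}
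$$

Evaluating this at two values of $x$ expresses $a_1,a_2$ through $U,U'$, so they continue together with $U$. Hence $N=0$ at $r=\pm ix$. There (5) gives $N=\mp2ix\langle W_\pm,W_\pm'\rangle$, so the direction of $W_\pm$ is constant wherever $W_\pm\neq0$. ∎

## V. General NLED generalization of the Kerr–Newman–NUT–Λ metric

### A. The solution

For real $(\lambda_0,\lambda_2)\neq(0,0)$ define

$$
\lambda=\lambda_0+\lambda_2r^2,\quad \tilde\lambda=\lambda_0-\lambda_2x^2,\qquad
\varphi_1=\frac{r\lambda}\Sigma,\quad \varphi_2=\frac{x\tilde\lambda}\Sigma .
$$

Up to normalization there are two cases.

**Case 1 (generic).** Here $\lambda=1-\beta r^2$ and $\tilde\lambda=1+\beta x^2$. Set

$$
I=\int\frac{r^2dr}{\lambda^2},\qquad \tilde I=\int\frac{x^2dx}{\tilde\lambda^2},
$$

$$
\varphi_3=I\varphi_1-\tilde I\varphi_2,\qquad Y=\lambda^2I+r^3,\qquad \tilde Y=\tilde\lambda^2\tilde I+x^3 .
$$

**Case 2 (exceptional).** Here $\lambda=r^2$ and $\tilde\lambda=-x^2$. Set $\varphi_3=1/(r^2x^2)$, $Y=-4/r$ and $\tilde Y=-4/x$.

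**Theorem 1.** *Let $\alpha=0$. Near every point of a dense open set, any aligned solution with $ED+BH\neq0$ is, up to gauge,*

$$
\Phi=c_1\varphi_1+c_2\varphi_2+c_3\varphi_3,\qquad c_i\in\mathbb R^2, \tag{13}
$$

$$
\begin{aligned}
Q&=e_0-2mr+\epsilon r^2-\tfrac13\Lambda_0r^4+\langle c_2,c_1\rangle\lambda^2+\langle c_2,c_3\rangle Y,\\
P&=e_0+2n_0x-\epsilon x^2-\tfrac13\Lambda_0x^4+\langle c_3,c_1\rangle\tilde Y .
\end{aligned} \tag{14}
$$

*Here $e_0,m,n_0,\epsilon,\Lambda_0$ are constants and the $c_i$ span $\mathbb R^2$. Conversely, (13) and (14), with $\mathcal L$ given by (7), satisfy $d\mathbf F=d\mathbf K=0$, Eq. (1) and the Einstein equations.*

By Section IV B, (13) is also the general solution of the key equation with $Z\ne0$. Appendix B shows where (7) defines a function of $F$ and $G$.

### B. Proof

It suffices to show that every rectangle contains a smaller one on which (13) and (14) hold. We write $[f,k]=fk'-f'k$ and

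$$
\Pi=\operatorname{span}(1,r^2,r^4),\qquad \Pi^+=\operatorname{span}(1,r,r^2,r^4),
$$

with the same notation for functions of $x$. "Cubic" means a polynomial of degree at most three.

**Step 1: one component has cubic numerators.** For $\alpha=0$, the terms $A_1Q'+A_0Q$ in (11) are linear in $x^2$, and $\rho$ is cubic in $r$.

Let $S_U\subset\mathbb R^2$ be the smallest subspace containing the values of $U$ modulo cubics. Let $S_v$ be the smallest subspace containing the values of $v$ modulo $\operatorname{span}(1,x^2)$. Then (11) says that $\langle S_U,S_v\rangle=0$. Note also that $xg''-g'\in\operatorname{span}(1,x^2)$ exactly when $g$ is cubic.

- If both subspaces are nonzero, they are the same line. The covector annihilating this line gives a component that is cubic in both $U$ and $V$.
- If $S_U=0$, then $U$ is cubic. By the Lemma, a nonzero complex covector annihilates $U(ix)+V(x)$. Its real or imaginary part gives a cubic component of $V$.
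- If $S_v=0$, then $V$ is cubic, and we exchange $r$ and $x$.

After an $SL(2,\mathbb R)$ transformation we may thus assume that $f$ and $g$ are cubic.

**Step 2: the form of that component.** Choose the gauge so that $g$ is odd. Let $f_e$ be the even part of $f$, and put $\tilde f_e(x)=f_e(ix)$.

In (5), discard all terms whose dependence on $r$, or on $x$, lies in $\Pi$. What remains is $2x[f,k]-2r[g+\tilde f_e,h]$. By (12), all of $N$ is of the discarded type. Therefore

$$
[f,k]\in\Pi^+,\qquad [g+\tilde f_e,h]\in\Pi^+ . \tag{15}
$$

We claim that $f_e=0$, and that $f(ix)$ and $g(x)$ are linearly dependent over $\mathbb C$.

Suppose not. Then $f\neq0$ and $f(\pm ix)+g(x)\not\equiv0$. By (15), $k=f\int w/f^2\,dr$ with $w\in\Pi^+$. So $k$ continues analytically, and near the origin

$$
k=Cf\log r+\text{meromorphic}.
$$

Continue $k$ to a small punctured disc about the origin. From there continue it to $ix$ and to $-ix$ along opposite paths. The Lemma gives

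$$
k(\pm ix)+h(x)=\kappa_\pm[f(\pm ix)+g(x)]
$$

with complex constants $\kappa_\pm$. Replace $\psi$ by $\psi-\kappa_+\varphi$, which leaves $N$ unchanged. Then, with $\kappa=\kappa_--\kappa_+$,

$$
h(x)=-k(ix),\qquad k(-ix)-k(ix)=\kappa\,[f(-ix)+g(x)]. \tag{16}
$$

The second relation continues back to small $x$. There are two possibilities.

*(a) $f_e\ne0$.* The $\log x$ term in (16) shows that $C=0$ or that $f$ is even. If $f$ is even, $w/f^2$ is an even function plus a multiple of $r/f^2$. This has no residue at the origin, so again $C=0$.

The left side of the second relation in (16) is therefore odd in $x$. Its even part gives $\kappa\tilde f_e=0$, so $\kappa=0$ and $k$ is even. The odd part of $[f,k]\in\Pi^+$ now says that $[f_e,k]$ is a multiple of $r$. Hence $k\in\operatorname{span}(1,r^2)$.

*(b) $f_e=0$, with $f(ix)$ and $g(x)$ independent.* Equations (15) and (16) give $[r,k]\in\Pi^+$ and $[r^3,k]\in\Pi^+$. Since $2r^2k=r^2[r,k]-[r^3,k]$, the function $k$ is a Laurent polynomial.

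We have $[r,r^j]=(j-1)r^j$ and $[r^3,r^j]=(j-3)r^{j+2}$. Both lie in $\Pi^+$ only for $j=0,2$. Again $k\in\operatorname{span}(1,r^2)$.

In both cases $\psi=[k(r)-k(ix)]/\Sigma$ is constant. Then $Z=0$, a contradiction. The claim follows, and so

$$
\varphi=b_1\varphi_1+b_2\varphi_2
$$

for some real $\lambda$ and constants $(b_1,b_2)\ne0$.

**Step 3: the key equation becomes linear.** Differentiation gives $\varphi_{rr}=\tilde\lambda\Gamma$ and $\varphi_{xx}=-\lambda\Gamma$, where

$$
\Gamma=\frac{2b_1r(r^2-3x^2)+2b_2x(3r^2-x^2)}{\Sigma^3}\not\equiv0 .
$$

Hence (9) is equivalent to

$$
\lambda\,\psi_{rr}+\tilde\lambda\,\psi_{xx}=0. \tag{17}
$$

Put $w=[r\lambda,k]$ and $\tilde w=[x\tilde\lambda,h]$. Multiplied by $\Sigma^2$, Eq. (17) reads

$$
\Sigma\left(\frac{w'}r+\frac{\tilde w'}x\right)=4(w+\tilde w).
$$

Apply $\partial_s\partial_t$, with $s=r^2$ and $t=x^2$. This gives $w_{ss}+\tilde w_{tt}=0$. Substituting back, we find $w\in\Pi$ and $\tilde w(x)=-w(ix)$.

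Gauge changes add multiples of $\lambda_0+3\lambda_2r^2$ and $\lambda_0r^2-\lambda_2r^4$ to $w$. So $w$ can be taken proportional to $r^4$ in Case 1, and to $1$ in Case 2. These choices give $\varphi_3$. The solutions with $w=\tilde w=0$ are spanned by $\varphi_1$ and $\varphi_2$. This proves (13).

**Step 4: the metric.** Let $\{\varphi,\psi\}=\Sigma^2(\varphi_r\psi_x-\varphi_x\psi_r)$. In Case 1,

$$
\{\varphi_2,\varphi_1\}=Z_0:=1+\beta(r^2-x^2)+3\beta^2r^2x^2=\tfrac14\mathcal E[\lambda^2],
$$

$$
\{\varphi_2,\varphi_3\}=IZ_0+\frac{2rx^2-r^3(1+3\beta x^2)}{\lambda}=\tfrac14\mathcal E[Y].
$$

In Case 2,

$$
\{\varphi_2,\varphi_1\}=3r^2x^2=\tfrac14\mathcal E[\lambda^2],\qquad
\{\varphi_2,\varphi_3\}=-\frac{2(5r^2+x^2)}{r^3}=\tfrac14\mathcal E[Y].
$$

In both cases, exchanging $r$ and $x$ gives $\{\varphi_1,\varphi_3\}=\tfrac14\tilde{\mathcal E}[\tilde Y]$.

Since $Z=\sum_{i<j}\langle c_i,c_j\rangle\{\varphi_i,\varphi_j\}$, the $c_i$-dependent terms of (14) solve (6). A homogeneous solution has $(Q''+P'')/\Sigma$ constant, by the remark after (8). Substituting this into (6) gives the remaining terms of (14). The converse follows from Section IV B. ∎

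### C. The cubic and quartic families as subcases

Kerr–Newman–NUT–Λ is Case 1 with $\beta=0$, $c_1=(-Q_e,Q_m)$, $c_2=(Q_m,Q_e)$ and $c_3=0$.

The cubic family of [5] has $c_3=0$. If $\beta_*$ denotes the parameter used there, then $\beta=\beta_*/(1+\beta_*n^2)$. The quartic family has $\beta=0$ and $c_3=-\tfrac34\xi c_1$.

Both deformations can be switched on together. Keep the Maxwell values of $c_1$ and $c_2$, and take $c_3=-\tfrac34\xi c_1$. Then $\Delta_\theta$ is unchanged and

$$
\Delta_r=\Delta_r^{KN}+(Q_e^2+Q_m^2)\left[\lambda^2-1-\tfrac34\xi\,(\lambda^2I+r^3)\right],
$$

$$
I=\frac1{2\beta}\left[\frac r\lambda-\frac{\operatorname{artanh}(\sqrt\beta\,r)}{\sqrt\beta}\right].
$$

As $\beta\to0$ we have $I\to r^3/3$, and the quartic term $-\xi(Q_e^2+Q_m^2)r^3$ is recovered.

In Case 1 the numerators are polynomial only when $\beta=0$ or $c_3=0$. This explains why the searches in [4,5] found two separate families. The parameter $\langle c_3,c_1\rangle$ is also new. It deforms $\Delta_\theta$, which was held fixed in those works.

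## VI. The accelerating case

**Theorem 2.** *Let $\alpha\ne0$. Every aligned solution with $ED+BH\ne0$ has constant $Z$ and, up to gauge, $\Phi=(c_1r+c_2x)/\Sigma$. The metric is the Plebański–Demiański metric, with $Q_e^2+Q_m^2$ replaced by $Z$. On the solution, $\mathcal L$ is a constant plus a linear combination of $F$ and $G$.*

**Step 1: $Q$ has only poles and logarithms.** Say that a function has *finite rank* if it is a finite sum of products of a function of $r$ and a function of $x$. If such a function is rational in $x$, its poles cannot move with $r$. The reason is that rational functions with different poles are linearly independent.

By (5) and (6), both $\Sigma Z$ and $\Omega^3Z$ have finite rank. Since

$$
1+\alpha^2x^4=(1+\zeta)\Omega+\alpha^2x^2\Sigma,
$$

the cube of $1+\alpha^2x^4$ is a polynomial combination of $\Sigma$ and $\Omega^3$. Hence $Z$ has finite rank.

Regard functions of $r$, defined up to finitely many points, as a vector space over the rational functions. Let $T$ be any linear functional on this space with $T(1)=0$. Apply $T$ to (6) at fixed $x$. The terms in $P$ drop out, leaving

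$$
4\Omega^3\,T(Z)=\Omega\Sigma\,T(Q'')+(2\alpha x\Sigma-4r\Omega)\,T(Q')+4(1-3\zeta)\,T(Q).
$$

Since $T(Z)$ has finite rank, the right side must vanish at $x=1/(\alpha r)$. This gives

$$
T\big[(1+\alpha^2r^4)Q'-4\alpha^2r^3Q\big]=0 .
$$

As $T$ is arbitrary, the bracket is rational. So $Q/(1+\alpha^2r^4)$ has a rational derivative. Near any $b\in\mathbb C$, with $\delta=r-b$,

$$
Q=C(1+\alpha^2r^4)\log\delta+\text{meromorphic}.
$$

We now exclude all singularities. Restrict $x$ to an interval on which $\Sigma\Omega\ne0$ along the path to $b$. Then $\rho$ in (11) and $\tilde{\mathcal E}[P]$ in (6) are holomorphic at $b$.

**Step 2: no poles.** Suppose $Q$ has a pole of order $\nu\ge1$ at $b$. Up to a common factor, the coefficients of $\delta^{-\nu-1}$ and $\delta^{-\nu}$ in (11) are

$$
-\nu A_1\qquad\text{and}\qquad A_0-\nu\,\partial_rA_1+\text{const}\cdot A_1,
$$

evaluated at $r=b$. These two functions of $x$ are linearly independent:

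- If $b\ne0$ and $1+\alpha^2b^4\ne0$, they have poles of orders three and four at $x=1/(\alpha b)$.
- If $b=0$, then $A_1=3x^2/4$, $\partial_rA_1=2\alpha x^3$ and $A_0=0$.
- If $1+\alpha^2b^4=0$, then $A_1=-b^2/4$, while $A_0-\nu\partial_rA_1\simeq-2b(1+\nu)/\Omega^3$ near $\Omega=0$.

Therefore the values of $v$ span $\mathbb R^2$, and (11) determines $U$ near $b$:

$$
U=u_0\delta^{-\nu-1}+u_1\delta^{-\nu}+\dots,\qquad\langle u_0,u_1\rangle\ne0 .
$$

The term $2x\langle U,U'\rangle$ in (5) then has exact order $\delta^{-2\nu-2}$. The other terms in (5) are $O(\delta^{-\nu-2})$, and so is $N$ by (6). This is a contradiction.

**Step 3: no logarithms.** Now suppose $Q=C(1+\alpha^2r^4)\log\delta+\text{holomorphic}$, with $C\neq0$. We have $\mathcal E[1+\alpha^2r^4]=4\Omega^3$, so the coefficient of $\log\delta$ in $Z$ is $C$. Equation (11) becomes

$$
\langle U,v\rangle=Cr\log\delta+\frac{C(1+\alpha^2b^4)A_1(b,x)}{\delta}+\text{holomorphic}.
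$$

*(a) $1+\alpha^2b^4\ne0$.* The function $A_1(b,x)$ is not constant. As in Step 2,

$$
U=u_0\,r\log\delta+\frac{u_1}\delta+\text{holomorphic},\qquad \langle u_0,u_1\rangle\neq0 .
$$

The coefficient of $\log\delta$ in $\langle U,U'\rangle$ contains $-\langle u_0,u_1\rangle(r+\delta)/\delta^2$, which is singular. All other coefficients of $\log\delta$ in (5) are holomorphic. This is a contradiction.

*(b) $1+\alpha^2b^4=0$.* Here $1/(\alpha b)=\pm ib$, and (6) gives

$$
\operatorname{Res}_{r=b}Z=Cb\,\frac{(x\pm ib)^2}{b^2+x^2}. \tag{18}
$$

Suppose first that $v$ takes values in a line. The logarithmic term of (11) then forces $v$ to be constant. So $V$ and $N$ are polynomial in $x$. Having finite rank, $Z$ is then polynomial in $x$ too, which contradicts (18).

Hence $v$ spans $\mathbb R^2$, and $U=Cu_0\,r\log\delta+\text{holomorphic}$, with $\langle u_0,v\rangle=1$. This last condition makes $u_0$ real, so we may take $u_0=(0,1)$. Then $xg''-g'=-1$, and $g=x$ after a gauge change.

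The coefficient of $\log\delta$ in $Z$ is $C(1+2x[f,r]/\Sigma)$. Since it equals $C$, we get $f=cr$ with $c$ real. Computing the residue from the potentials gives

$$
\operatorname{Res}_{r=b}Z=Cb\,\frac{x^2-b^2+2cbx}{b^2+x^2}.
$$

Comparison with (18) requires $c=\pm i$, a contradiction.

**Step 4: conclusion.** Thus $Q$ is a polynomial. The inversion

$$
(r,x,\tau,\sigma)\to\left(\frac1{\alpha r},\ \frac1{\alpha x},\ \frac\sigma\alpha,\ \alpha\tau\right)
$$

preserves the form (3) and the alignment. It replaces $Q$ by $\alpha^2r^4Q(1/\alpha r)$, which must also be a polynomial. So $\deg Q\le4$, and by symmetry $\deg P\le4$.

The right side of (6) then has degree at most three in each variable. It is divisible by $\Omega^3$ because $Z$ has finite rank. Hence $Z$ is constant.

A constant $Z$ also solves (6) for $\alpha=0$, with $Q=Z$ and $P=0$, so Theorem 1 applies to $\Phi$. By Step 4 of its proof, $Z$ is a nonzero constant only in Case 1 with $\beta=0$ and $c_3=0$. This gives the stated $\Phi$.

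Equation (6) is now the Einstein–Maxwell equation solved in [9]. Finally, $D-iH$ is a constant multiple of $E-iB$, so (1) integrates to the stated $\mathcal L$. ∎

The accelerated solution of [8] is non-twisting and is not of the form (3), so it does not conflict with Theorem 2.

## VII. An asymptotically flat rotating black hole

### A. Metric and fields

In the cubic and quartic families, the fields $E,B,D,H$ do not all vanish at infinity. In Case 1 with $\beta<0$, the growing parts of $\varphi_1$ and $\varphi_3$ can cancel.

Take $\beta=-1/\ell^2$ with $\ell>a$, and $I(0)=\tilde I(0)=0$. Then $I(\infty)=\pi\ell^3/4$. Choose

$$
c_1=(0,q),\qquad c_2=(q,0),\qquad c_3=\left(0,-\frac{4q}{\pi\ell^3}\right),
$$

together with $e_0=a^2$, $\epsilon=1$ and $n_0=\Lambda_0=\Lambda=0$. Put $x=a\cos\theta$, $z=r/\ell$, $y=x/\ell$ and $M=m-8q^2/(3\pi\ell)$. Theorem 1 gives

$$
ds^2=-\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}\Sigma\left[a\,dt-(r^2+a^2)d\phi\right]^2,
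$$

$$
\Delta=r^2-2Mr+a^2+q^2S(z),\qquad
S=\frac2\pi\left[(1+z^2)^2\operatorname{arccot}z-z^3-\frac{5z}3\right]. \tag{19}
$$

The potentials are

$$
\varphi=\frac{qx(1-y^2)}\Sigma,\qquad
\psi=\frac{2q}{\pi\Sigma}\Big\{r\big[z+(1+z^2)\operatorname{arccot}z\big]+x\big[y-(1-y^2)\operatorname{artanh}y\big]\Big\}.
$$

For $z>0$, polynomial division gives

$$
S(z)=\frac2\pi\int_0^1(1-u^2)^2\frac{z\,du}{z^2+u^2}. \tag{20}
$$

Hence $0<S<1$, with $S\to1$ as $z\to0$ and $S\simeq16/(15\pi z)$ at large $z$. The metric is asymptotically flat, with mass $M$ and angular momentum $Ma$. It has no conical or NUT singularity.

The fields decay as $B,D=O(r^{-2})$ and $E,H=O(r^{-3})$. The magnetic charge is $q(1-a^2/\ell^2)$, and the electric charge vanishes. The limit $\ell\to\infty$ is the magnetic Kerr–Newman solution.

The kernel in (20) is harmonic in $(z,u)$. Differentiating, and integrating by parts for $S''$, we obtain

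$$
S-zS'=\frac4\pi\int_0^1\frac{(1-u^2)^2z^3\,du}{(z^2+u^2)^2}>0,\qquad
S''=\frac{16}\pi\int_0^1\frac{u^2(1-u^2)z\,du}{(z^2+u^2)^2}>0. \tag{21}
$$

### B. Singularities and horizons

The fields and the curvature are smooth for $r>0$. The ring singularity at $\Sigma=0$ remains.

By (21), $\Delta$ is strictly convex for $r>0$, so there are at most two horizons. Since $0<S<1$, there are exactly two when $M>\sqrt{a^2+q^2}$. The outer one satisfies

$$
M+\sqrt{M^2-a^2-q^2}<r_+<M+\sqrt{M^2-a^2}.
$$

### C. Energy conditions

Equations (2), (6) and (7) give

$$
8\pi\mu=\frac{q^2(S-zS')}{\Sigma^2},\qquad p_1=-\mu,\qquad
8\pi p_\perp=8\pi\mu+\frac{q^2S''}{2\ell^2\Sigma}.
$$

By (21), $p_\perp>\mu>0$. The weak and strong energy conditions therefore hold at every point with $r>0$. The dominant energy condition fails.

For comparison, the cubic family of [5] violates the weak condition unless its stress tensor is Maxwellian or zero. The quartic family violates the weak condition for $\xi<0$ and the strong one for $\xi>0$.

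## VIII. Conclusions

We have solved the aligned Einstein–NLED problem on the metrics (3). Without acceleration, the solutions are (13) and (14). They form a generic family that joins the cubic and quartic solutions, together with one exceptional branch. With acceleration, the electrodynamics must be linear on the solution.

The new family contains the asymptotically flat black hole (19). It has three limitations: it keeps the ring singularity, it violates the dominant energy condition, and its theory has no Maxwell weak-field limit (Appendix B).

We have not studied stability. Non-aligned fields and rotating metrics outside the class (3) are not covered by the classification.

## Appendix A: Verification of Eq. (11)

Let $\Psi=A_1Q'+A_0Q$. For $Q=r^p$, expansion in $\zeta$ gives

$$
\frac{\mathcal E[Q]}{\Omega^3}=r^{p-2}\big[(p-4)r^2+px^2\big]\sum_{j\ge0}(j+1)(j+p-1)\zeta^j,
$$

$$
4\Psi=\sum_{j\ge0}\big[(p-4)(j^2-1)r^{p+1}+p(j+1)(j+3)r^{p-1}x^2\big]\zeta^j .
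$$

Comparing the coefficients of $\zeta^jr^{p+2}$, $\zeta^jr^px^2$ and $\zeta^jr^{p-2}x^4$ shows that

$$
\Sigma^2\,\partial_r\frac\Psi\Sigma=(x\partial_x-1)\frac{\Sigma\,\mathcal E[Q]}{4\Omega^3}.
$$

Both sides are linear differential operators acting on $Q$, so the identity holds for every $Q$.

The part of (10) containing $P$ is rational in $r$. After division by $\Sigma^2$, it has poles only where $\Sigma\Omega=0$. Integrating it gives the stated continuation property of $\rho$.

For $\alpha=0$ we have

$$
(x\partial_x-1)\big(\Sigma\tilde{\mathcal E}[P]\big)=\Sigma^2(xP'''-P'')+4(x^2-r^2)(P-xP').
$$

Since $\partial_r(r/\Sigma)=(x^2-r^2)/\Sigma^2$, it follows that

$$
\rho=-r(P-xP')-\tfrac14r\Sigma\,(xP'''-P'')+\Sigma\,\chi(x)-\langle V,v\rangle,
$$

where $\chi$ is an integration function. This is cubic in $r$.

## Appendix B: Lagrangians

**1. Local existence.** Both components of (13) satisfy (17). The Jacobian of $(r,x)\mapsto(E,B)$ is therefore

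$$
\varphi_{rr}\varphi_{xx}-\varphi_{rx}^2=-\varphi_{rx}^2-\frac\lambda{\tilde\lambda}\,\varphi_{rr}^2 .
$$

Wherever it is nonzero and $(E,B)\ne0$, Eq. (7) defines $\mathcal L$ locally as a function of $(E,B)$, and hence of $(F,G)$. By (1), this function satisfies the constitutive relations. Where $\lambda\tilde\lambda>0$, the Jacobian vanishes only if all second derivatives of $\varphi$ do.

**2. The asymptotically flat solution.** Take $q>0$. Then

$$
\varphi_{rx}=-\frac{2qr}{\Sigma^3}\big[(1-3y^2)r^2-(3-y^2)x^2\big],\qquad
B=\frac q{\Sigma^2}\big[(1-3y^2)r^2-(1+y^2)x^2\big].
$$

Assume $(1-3a^2/\ell^2)\,r_+^2>3a^2$, which holds for small enough spin. Then $\varphi_{rx}<0$ and $B>0$ on the whole exterior $r\ge r_+$, $|x|\le a$. The Jacobian matrix of $(r,x)\mapsto(-B,-E)$ has positive diagonal entries and positive determinant there.

The Gale–Nikaidô theorem [12] states that a differentiable map on a rectangle is injective if all principal minors of its Jacobian are positive. Also, $(E,B)\mapsto(F,G)$ is injective for $B>0$. Hence

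$$
\mathcal L=\frac{ED-BH}2+\frac{q^2S''(z)}{8\ell^2\Sigma}
$$

is a single-valued analytic function of $(F,G)$ throughout the exterior.

As functions of $(r,x)$, the quantities $E$, $B$ and $\mathcal L$ contain neither $M$ nor $a$. They are also invariant under $(r,x,\ell,q)\to(sr,sx,s\ell,s^2q)$. The theory thus depends only on the coupling $q/\ell^2$, while $M$, $a$ and $q$ are integration constants.

On the equator $E=0$, $B=q/r^2$ and $\mathcal L=-4\pi\mu$. So $\mathcal L\simeq-F$ for strong fields, and $\mathcal L\propto-F^{5/4}$ for weak fields. The same weak-field power occurs in the source of the Bardeen metric [13].

**3. The quartic family.** For $\beta=0$ the potentials are harmonic. Put $\omega=r+ix$, $(\eta,\tilde\eta)=c_1+ic_2$ and $(\kappa,\tilde\kappa)=c_3$. Then

$$
\varphi=\operatorname{Re}\left(\frac\eta\omega+\frac{\kappa\omega^2}3\right),\qquad
\psi=\operatorname{Re}\left(\frac{\tilde\eta}\omega+\frac{\tilde\kappa\omega^2}3\right).
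$$

Equation (1) reads $d\mathcal L=\operatorname{Re}[(D-iH)\,d(E-iB)]$. Up to a constant, it integrates to

$$
\mathcal L=-\operatorname{Im}\left[\frac{\eta\tilde\eta}{2\omega^4}-\frac{4\tilde\kappa\eta-2\kappa\tilde\eta}{3\omega}+\frac{2\kappa\tilde\kappa\,\omega^2}9\right],
\qquad \tfrac23\kappa\,\omega^3-(E-iB)\,\omega^2-\eta=0 .
$$

Since $(E-iB)^2=-2(F-iG)$, this expresses $\mathcal L$ through $F$ and $G$ by radicals.

For the rotating quartic solution with $Q_e=n=0$ and $Q_m>0$, it reduces to

$$
\mathcal L=-F-\xi\,Q_m^{3/2}\operatorname{Re}\big[2(F-iG)\big]^{1/4},
$$

where the root is the one that is positive on the equator. At $G=0$ this is the static Lagrangian found in [5].
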